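# Imaginary canonical basis elements of quantum affine $\mathfrak{sl}_2$ beyond the regular locus

Claude

*Autonomous unpublished manuscript*

**Abstract.** McGerty computed the purely imaginary canonical basis elements $G_\lambda$ of $\mathbf U^+(\widehat{\mathfrak{sl}}_2)$ on the regular representations of the Kronecker quiver. We construct an explicit bar-invariant element $\Gamma_\lambda$ from $q$-difference operators. For every partition $\lambda$, it agrees with $G_\lambda$ on all matrix pencils of corank at most one. If $\lambda_3\le2$, it equals $G_\lambda$, which gives the complete PBW expansion of $G_\lambda$. For hooks we obtain a product formula for the value at every pencil. Both ranges are sharp: for $\lambda=(3,3,3)$ the two elements differ in corank two.

## 1. Introduction

### 1.1. Previous results

Let $\mathbf U^+$ be the positive part of quantum affine $\mathfrak{sl}_2$ over $\mathbb Q(v)$, with generators $E_0,E_1$. Put $q=v^2$ and $x_+=\max(x,0)$.

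A Kronecker module of dimension $n\delta=(n,n)$ is a pencil of $n\times n$ matrices. It decomposes as
$$P_{\mathbf a}\oplus R\oplus I_{\mathbf b},\qquad P_{\mathbf a}=\bigoplus_{s=1}^rP_{a_s},\qquad I_{\mathbf b}=\bigoplus_{s=1}^rI_{b_s}.$$
Here $R$ is regular, and $P_a$ and $I_b$ are the indecomposables of dimensions $(a,a+1)$ and $(b,b-1)$. The integer $r$ is the *corank* of the generic member of the pencil.

The PBW basis $\{L(\mathbf c)\}$ of Beck–Chari–Pressley [BCP] and the canonical basis $\{G(\mathbf c)\}$ in weight $n\delta$ are indexed by triples $\mathbf c=(\mathbf a,\mu,\mathbf b)$ with
$$0\le a_1\le\dots\le a_r,\qquad 1\le b_1\le\dots\le b_r,\qquad \mu\vdash m,\qquad |\mathbf a|+m+|\mathbf b|=n.$$
We call $r$ the corank of $\mathbf c$. The pencils with given $\mathbf a,\mathbf b$ form a stratum of codimension
$$N(\mathbf c)=r(n+m+r)+\sum_{t<s}\big((a_s-a_t-1)_++(b_s-b_t-1)_+\big).$$
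For $\lambda\vdash n$, the purely imaginary canonical basis element is
$$G_\lambda=G(\emptyset,\lambda,\emptyset)=\sum_{\mathbf c}\gamma_{\lambda,\mathbf c}\,L(\mathbf c).$$
It corresponds to the intersection complex, on the space of all pencils, of the local system given by the irreducible $S_n$-module $\lambda$ and the $n$ eigenvalues of a general pencil. Let $\chi_\lambda$ be the Frobenius trace function of this complex, taken without shift or twist.

McGerty's main theorem [McG, §4] identifies the restriction of $G_\lambda$ to the regular locus with $L(\emptyset,\lambda,\emptyset)$. It thus determines $\gamma_{\lambda,\mathbf c}$ and $\chi_\lambda$ **in corank zero**. The following is known about the other coefficients.

- The transition matrix is unitriangular, with off-diagonal entries in $v^{-1}\mathbb Z[v^{-1}]$ (Beck–Nakajima [BN]). Versions for tame quivers appear in [LXZ, XXZ].
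- Its entries are multiplicities, and hence positive. McNamara [McN] uses KLR algebras for this. Wu–Xiao [WX] recently extended McGerty's geometric description to all PBW elements, and interpreted the entries as multiplicities of local systems.
- Shoji–Zhou [SZ] give an algorithm that computes the matrix in a given weight.

To my knowledge, no formula for these coefficients in positive corank was known, apart from the monomial $G_{(n)}=E_0^{(n)}E_1^{(n)}$ and calculations in small weights.

### 1.2. New results

Fix $k\ge\ell(\lambda)$ and variables $z=(z_1,\dots,z_k)$. Let $T_i$ be the shift $z_i\mapsto q^{-1}z_i$. Let $\mathcal D$ be the algebra of difference operators $\sum_{d\in\mathbb Z^k}f_dT^d$, where the sums are finite and $f_d\in\mathbb Q(v)(z)$. Put
$$A_i=\prod_{j\ne i}\frac1{1-z_j/z_i},\qquad D_a^+=\sum_iz_i^aA_iT_i,\qquad D_b^-=\sum_i(qz_i)^bA_iT_i^{-1}.$$
Rational functions are always expanded in the region $|z_1|\gg\dots\gg|z_k|$, and $[z^\lambda]$ extracts a coefficient. Define
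$$\Phi_\lambda\Big(\sum_df_dT^d\Big)=[z^\lambda]\ f_0\prod_{i<j}(1-z_j/z_i).$$
With $s_\mu$ the Schur function, set
$$K_{\lambda,\mathbf c}=q^{\,rm+\sum_s(s-1)(a_s+b_s)}\ \Phi_\lambda\big(D^+_{a_1}\cdots D^+_{a_r}\,s_\mu(z)\,D^-_{b_r}\cdots D^-_{b_1}\big)\in\mathbb Z[q^{\pm1}],$$
$$\Gamma_\lambda=\sum_{\mathbf c}v^{-N(\mathbf c)}K_{\lambda,\mathbf c}\,L(\mathbf c).$$
Section 6 writes $K_{\lambda,\mathbf c}$ as an explicit sum and shows that it does not depend on $k$.

**Theorem 1.** For every partition $\lambda$, the element $\Gamma_\lambda$ is bar-invariant. Moreover:

1. For every $\lambda$ and every $\mathbf c$ of corank at most one, $\gamma_{\lambda,\mathbf c}=v^{-N(\mathbf c)}K_{\lambda,\mathbf c}$.
2. If $\lambda_3\le2$, then $G_\lambda=\Gamma_\lambda$. This includes all hooks, all partitions with at most two rows or at most two columns, and all partitions of $n\le8$.
3. If $\lambda_i>(\lambda_{i+1}+\lambda_{i+2}+\cdots)^2$ for every $i$ with $\lambda_i\ge i$, then $G_\lambda=\Gamma_\lambda$.
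4. For $\lambda=(3,3,3)$, the elements $G_\lambda$ and $\Gamma_\lambda$ differ in a coefficient of corank two.

The corank zero case of (1) is McGerty's formula $\pi^0(b_\lambda)=s_\lambda$. Part (3) covers partitions with arbitrarily large Durfee square. Part (4) shows that the numerical bounds in (1) and (2) cannot be raised. For partitions outside (2) and (3), we do not determine the coefficients of corank at least two.

The formula simplifies in two cases.

**Corollary 2 (corank one, all partitions).** Let $\mathbf c=((a),\mu,(b))$ and $k\ge\ell(\lambda),\ell(\mu)$. Put $x_l=\lambda_l-l+1$ and $\xi_j=\mu_j-j$. Then
$$\gamma_{\lambda,\mathbf c}=v^{-(n+m+1)}\sum_{i=1}^kq^{\,n-x_i}\det C^{(i)},\qquad
C^{(i)}_{lj}=\begin{cases}(\xi_j-x_l)_+&l<i,\\ 1&l=i,\\ (x_l-\xi_j)_+&l>i,\end{cases}$$
where $1\le l,j\le k$.

**Corollary 3 (hooks, all pencils).** Let $M$ be an $n\times n$ pencil over $\mathbb F_q$ of corank $r$. For a closed point $x\in\mathbb P^1$, let $\ell_x$ be the number of indecomposable regular summands of $M$ at $x$. Write $(u;q)_r=\prod_{s=0}^{r-1}(1-q^su)$. For $0\le j<n$,
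$$\chi_{(n-j,1^j)}(M)=(-1)^j[u^j]\ \frac{(u;q)_r\,(qu;q)_r}{1-u}\ \prod_x\ \prod_{s=r}^{r+\ell_x-1}\big(1-(q^su)^{\deg x}\big).$$

At the zero pencil, this is the elementary symmetric function $e_j(q,q,q^2,q^2,\dots,q^{n-1},q^{n-1},q^n)$. For $\lambda=(1,1)$ it equals $2q+q^2$, in agreement with Lusztig's formula $G_{(1,1)}=(E_0E_1)^2-E_0^{(2)}E_1^{(2)}$ [L2, §14.5].

**Sources of the method.** The operators $D^\pm$ are of the kind introduced in [GKLO] and used in [DK]. Their use here was suggested by the relation between the dual canonical basis and coherent sheaves on affine Grassmannians [CW, FF]. Extracting a coefficient in an asymptotic region was suggested by the treatment of theta functions in [GHKK]. No result of these five papers is needed below.

## 2. Background

### 2.1. Kronecker modules

Under the derived equivalence with coherent sheaves on $\mathbb P^1$, the modules $P_a$ and $I_b$ correspond to $\mathcal O(a)$ and $\mathcal O(-b)[1]$. Regular modules correspond to torsion sheaves. For an effective divisor $D$, let $R_D$ correspond to $\mathcal O_D$.

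We use the following standard facts. Let $a\le a'$ and $b\le b'$, and let $R$ be regular of dimension $m\delta$. The pairs below have $\operatorname{Ext}^1=0$.

| pair | $(P_a,P_{a'})$ | $(P_a,R)$ | $(P_a,I_b)$ | $(R,I_b)$ | $(I_{b'},I_b)$ |
|---|---|---|---|---|---|
| $\dim\operatorname{Hom}$ | $a'-a+1$ | $m$ | $a+b-1$ | $m$ | $b'-b+1$ |

The spaces $\operatorname{Hom}(R,P_a)$, $\operatorname{Hom}(I_b,R)$ and $\operatorname{Hom}(I_b,P_a)$ vanish. We have $\operatorname{Ext}^1(I_b,P_a)=H^0(\mathcal O(a+b))$, and a nonzero section with divisor $D$ gives the middle term $R_D$. For a rational point $x$, the spaces $\operatorname{Ext}^1(R_x,P_a)$ and $\operatorname{Ext}^1(I_b,R_x)$ are one-dimensional. Their nonsplit middle terms are $P_{a+1}$ and $I_{b+1}$.

### 2.2. The Hall algebra

For a prime power $q$ and $v=\sqrt q$, let $\mathcal H_q$ be the space of finitely supported real functions on isomorphism classes of modules over $\mathbb F_q$. Its product and bilinear form are
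$$(ff')(M)=\sum_{M'\subset M}v^{\langle M/M',M'\rangle}f(M/M')f'(M'),\qquad
(f,f')=\sum_M\frac{q^{\dim M}}{|\operatorname{Aut}M|}f(M)f'(M).$$
Here $\langle\ ,\ \rangle$ is the Euler form and $\dim M$ is the total dimension. This normalization differs from that of [McG] by a rescaling of each weight space.

Put $\varepsilon_M=q^{-\dim M}|\operatorname{Aut}M|\,1_M$, so that $(f,\varepsilon_M)=f(M)$. Riedtmann's formula becomes
$$\varepsilon_M\varepsilon_{M'}=v^{-\dim\operatorname{Hom}(M,M')-\dim\operatorname{Ext}^1(M,M')}\sum_{\xi\in\operatorname{Ext}^1(M,M')}\varepsilon_{M_\xi},\tag{2.1}$$
where $M_\xi$ is the middle term of $\xi$.

The functions supported on regular modules form a subalgebra $\mathcal H_q^{\rm reg}$, which is a tensor product of classical Hall algebras. It is commutative, and it is a bialgebra for the coproduct adjoint to its product [Mac, Gr]. Let $\Lambda$ be the ring of symmetric functions. Let $\kappa:\Lambda\to\mathcal H_q^{\rm reg}$ be the homomorphism sending $h_m$ to the indicator function of the regular modules of dimension $m\delta$.

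### 2.3. Results used from the literature

Let $\mathcal R\subset\mathbb Q(v)$ be the ring of functions with no pole in $(1,\infty)$. Let $\mathbf U^+_{\mathcal R}$ be the $\mathcal R$-subalgebra generated by $E_0,E_1$.

**(H1)** (Ringel, Green; see [Gr, L3].) The assignments $v\mapsto\sqrt q$, $E_0\mapsto1_{I_1}$ and $E_1\mapsto1_{P_0}$ define a homomorphism $\mathbf U^+_{\mathcal R}\to\mathcal H_q$. It carries Lusztig's nondegenerate form, normalized by $(E_i,E_i)=(1-v^{-2})^{-1}$, to the form above.

**(H2)** ([BCP], [BN, Theorem 3.13].) The $L(\mathbf c)$ form a $\mathbb Z[v^{\pm1}]$-basis of the integral form in weight $n\delta$. The $G(\mathbf c)$ are fixed by the bar involution, which is the ring automorphism fixing $E_0,E_1$ and inverting $v$. The transition matrix between the two bases is unitriangular, with off-diagonal entries in $v^{-1}\mathbb Z[v^{-1}]$.

**(H3)** ([McG, §§3–4]; see also [LXZ].) The element $L(\mathbf c)$ specializes to
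$$\big(v^{\dim\operatorname{End}P_{\mathbf a}-\dim P_{\mathbf a}}1_{P_{\mathbf a}}\big)\,\big(v^{-2m}\kappa(s_\mu)\big)\,\big(v^{\dim\operatorname{End}I_{\mathbf b}-\dim I_{\mathbf b}}1_{I_{\mathbf b}}\big).$$
By §2.1, this function has value $v^{N(\mathbf c)-2n}\kappa(s_\mu)(R)$ at $P_{\mathbf a}\oplus R\oplus I_{\mathbf b}$, and it vanishes on the other strata.

**(H4)** ([L1], [L3, §5]; see [McG, §§2, 4].) The canonical basis in weight $n\delta$ specializes to normalized trace functions of intersection complexes. There is one complex for each $(\mathbf a,\mu,\mathbf b)$, supported on the closure of the stratum $(\mathbf a,\mathbf b)$. The element $G_\lambda$ specializes to $q^{-n}\chi_\lambda$.

In particular,
$$\chi_\lambda(P_{\mathbf a}\oplus R\oplus I_{\mathbf b})=\sum_{\mu\vdash m}v^{N(\mathbf c)}\gamma_{\lambda,\mathbf c}\ \kappa(s_\mu)(R).\tag{2.2}$$

**Lemma 2.1.** Let $X=\sum X_{\mathbf c}L(\mathbf c)$ be bar-invariant.

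(a) If all $X_{\mathbf c}$ lie in $v^{-1}\mathbb Z[v^{-1}]$, then $X=0$.

(b) If all $X_{\mathbf c}$ of corank at most one lie in $v^{-1}\mathbb Z[v^{-1}]$, then these coefficients vanish.

*Proof.* In (a), the coefficients of $X$ in the canonical basis are bar-invariant, and by (H2) they lie in $v^{-1}\mathbb Z[v^{-1}]$. Hence they vanish.

For (b), let $J$ be the span of the $L(\mathbf c)$ of corank at least two. The pencils of corank at least two form a closed set. So (H3) and (H4) show that $J$ contains $\dim J$ canonical basis elements. By (H2), these are the $G(\mathbf c)$ of corank at least two. Now apply the argument for (a) modulo $J$. ∎

## 3. The dual PBW basis

Put $\mathsf p_0=(1-q^{-1})E_1$ and $\mathsf i_1=(1-q^{-1})E_0$. Define $\mathsf t_m,\mathsf p_a,\mathsf i_b\in\mathbf U^+_{\mathcal R}$ recursively by
$$\begin{aligned}
q\,\mathsf i_1\mathsf p_{m-1}-\mathsf p_{m-1}\mathsf i_1&=(q-1)v^{1-m}\,\mathsf t_m,\\
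[\mathsf t_1,\mathsf p_a]&=v^{-1}(q^2-1)\,\mathsf p_{a+1},\\
[\mathsf i_b,\mathsf t_1]&=v^{-1}(q^2-1)\,\mathsf i_{b+1}.
\end{aligned}\tag{3.1}$$
These are standard Hall algebra relations; compare [McG, §§3, 5]. By (2.1) and §2.1, the functions $\varepsilon_{P_a}$, $\varepsilon_{I_b}$ and $\sum_{\deg D=m}\varepsilon_{R_D}$ satisfy them, since in each line the split extensions cancel. These functions are therefore the specializations of $\mathsf p_a$, $\mathsf i_b$ and $\mathsf t_m$.

Let $\tau_m=h_m(z,qz)$ be the complete symmetric function of the doubled alphabet. The power sums satisfy $p_j(z,qz)=(1+q^j)p_j(z)$, so the $\tau_m$ freely generate $\Lambda\otimes\mathcal R$. Write $s_\mu$ as a linear combination of products $\tau_{\nu_1}\tau_{\nu_2}\cdots$, with $\nu$ a partition. Let $\mathsf s_\mu$ be the same combination of the products $\mathsf t_{\nu_1}\mathsf t_{\nu_2}\cdots$. Put
$$L^\vee(\mathbf c)=v^{H}\,\mathsf p_{a_1}\cdots\mathsf p_{a_r}\,\mathsf s_\mu\,\mathsf i_{b_r}\cdots\mathsf i_{b_1},\qquad H=2rm-r+\sum_s(2s-1)(a_s+b_s).$$

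**Lemma 3.1.** We have $(L(\mathbf c'),L^\vee(\mathbf c))=\delta_{\mathbf c,\mathbf c'}\,v^{N(\mathbf c)-2n}$.

*Proof.* It suffices to check this in every $\mathcal H_q$.

The Euler form vanishes on regular modules. Hence (2.1) gives $(\kappa(h_m),\varepsilon_R\varepsilon_{R'})=1$ whenever $R\oplus R'$ is regular of dimension $m\delta$. Thus $\kappa$ respects coproducts, and its adjoint
$$\kappa^*(f)=\sum_\mu(\kappa(s_\mu),f)\,s_\mu=\sum_\nu(\kappa(h_\nu),f)\,m_\nu$$
is an algebra homomorphism on $\mathcal H^{\rm reg}_q$. Here $m_\nu$ is the monomial symmetric function.

The value $\kappa(h_\nu)(R_D)$ counts the decompositions $D=\sum D_i$ into effective divisors of degrees $\nu_i$. Therefore
$$\kappa^*(\mathsf t_m)=\sum_{\nu\vdash m}\ \prod_i(1+q+\dots+q^{\nu_i})\ m_\nu=\tau_m .$$
It follows that $\kappa^*(\mathsf s_\mu)=s_\mu$, that is, $(\kappa(s_{\mu'}),\mathsf s_\mu)=\delta_{\mu,\mu'}$.

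Write $\mathsf s_\mu=\sum_Rc_R\varepsilon_R$. In the product defining $L^\vee(\mathbf c)$, the group $\operatorname{Ext}^1$ from any factor to a later one vanishes. By the table in §2.1, the corresponding Hom dimensions add up to
$$\sum_{t<s}(a_s-a_t+b_s-b_t+2)+2rm+\sum_{s,t}(a_s+b_t-1)=H.$$
Hence $L^\vee(\mathbf c)=\sum_Rc_R\,\varepsilon_{P_{\mathbf a}\oplus R\oplus I_{\mathbf b}}$. The lemma now follows from (H3). ∎

## 4. Bar invariance

**Lemma 4.1.** There is an algebra homomorphism $\pi:\mathbf U^+\to\mathcal D$ with
$$\pi(\mathsf p_a)=v^{-a}D_a^+,\qquad \pi(\mathsf i_b)=v^{1-b}D_b^-,\qquad \pi(\mathsf s_\mu)=s_\mu(z).$$

*Proof.* We first check the relations
$$qD_b^-D_a^+-D_a^+D_b^-=(q-1)\tau_{a+b},\tag{4.1}$$
$$[\tau_1,D_a^+]=q^{-1}(q^2-1)D^+_{a+1},\qquad[D_b^-,\tau_1]=q^{-1}(q^2-1)D^-_{b+1},\tag{4.2}$$
$$D^+_{a+1}D^+_a=qD^+_aD^+_{a+1},\qquad D^-_bD^-_{b+1}=qD^-_{b+1}D^-_b.\tag{4.3}$$

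In (4.1), the coefficient of $T_iT_j^{-1}$ vanishes for $i\ne j$, because
$$(1-z_i/z_j)(1-qz_j/z_i)=q(1-z_j/z_i)(1-q^{-1}z_i/z_j).$$
What remains is
$$\sum_i\left(\frac{q\,(qz_i)^{a+b}}{\prod_{j\ne i}(1-z_j/z_i)(1-q^{-1}z_j/z_i)}-\frac{z_i^{a+b}}{\prod_{j\ne i}(1-z_j/z_i)(1-qz_j/z_i)}\right).$$
This equals $(q-1)\tau_{a+b}$, by the identity $h_m(y)=\sum_iy_i^m/\prod_{j\ne i}(1-y_j/y_i)$ applied to $y=(z,qz)$.

The relations (4.2) follow directly from $\tau_1=(1+q)\sum_i z_i$.

In $D^+_{a+1}D_a^+-qD_a^+D^+_{a+1}$, the terms containing $T_i^2$ cancel. An ordered pair $i\ne j$ contributes $(z_iz_j)^a(z_i-qz_j)A_iT_iA_jT_j$. This is antisymmetric in $i,j$, since
$$\frac{z_i-qz_j}{(1-z_j/z_i)(1-q^{-1}z_i/z_j)}=-\frac{qz_iz_j}{z_i-z_j}.$$
This proves the first relation in (4.3). The second follows on replacing $q$ by $q^{-1}$.

Let $\mathsf L$ and $\mathsf R$ denote left and right multiplication by $D_0^+$. Applying (4.1), (4.2) and (4.3) in turn gives
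$$(\mathsf R-q\mathsf L)(\mathsf R-\mathsf L)(\mathsf R-q^{-1}\mathsf L)\,D_1^-=0.$$
This is one quantum Serre relation. The other is obtained in the same way, exchanging $D_0^+$ with $D_1^-$ and left with right. So $\mathsf p_0\mapsto D_0^+$ and $\mathsf i_1\mapsto D_1^-$ define a homomorphism $\pi$.

Comparing (3.1) with (4.1) and (4.2) gives the stated images of $\mathsf p_a$ and $\mathsf i_b$. It also gives $\pi(\mathsf t_m)=\tau_m$, and hence $\pi(\mathsf s_\mu)=s_\mu(z)$. ∎

**Proposition 4.2.** For all $y\in\mathbf U^+$ of weight $n\delta$,
$$(\Gamma_\lambda,y)=q^{-n}\,\Phi_\lambda(\pi(y)).\tag{4.4}$$
Moreover, $\overline{\Gamma_\lambda}=\Gamma_\lambda$.

*Proof.* By Lemmas 3.1 and 4.1, both sides of (4.4) equal $q^{-n}K_{\lambda,\mathbf c}$ when $y=L^\vee(\mathbf c)$. These elements form a basis, so (4.4) holds.

Now let $y$ be a product of $n$ factors $\mathsf p_0$ and $n$ factors $\mathsf i_1$, in any order. Let $y^{\rm rev}$ be the reversed product. By the definition of Lusztig's form,
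$$(E_{j_1}\cdots E_{j_{2n}},y)=\sum_w v^{\sum_{s<t,\ w(s)>w(t)}(\alpha_{j_s},\alpha_{j_t})},$$
where $w$ runs over the permutations matching the letters of the two words. Reversing $y$ replaces each inversion set by its complement. Since $(\delta,\delta)=0$, we have $\sum_{s<t}(\alpha_{j_s},\alpha_{j_t})=-2n$. Therefore, for every $X$ of weight $n\delta$,
$$(\overline X,y^{\rm rev})=q^{-n}\,\overline{(X,y)}.\tag{4.5}$$

Put $V=\prod_{i<j}(z_i-z_j)$. For a rational function $f$, let $\bar f$ be obtained by inverting $v$. The rule
$$\omega(fT^d)=V^{-1}\,T^d\,\bar f\,V$$
defines a ring anti-automorphism of $\mathcal D$, and $\Phi_\lambda(\omega(D))=\overline{\Phi_\lambda(D)}$. The product $A_iV$ is $z_i^{k-1}$ times a function independent of $z_i$. It follows that
$$\omega(D_0^+)=q^{1-k}D_0^+,\qquad\omega(D_1^-)=q^{k-2}D_1^-.$$
Hence $\omega(\pi(y))=q^{-n}\pi(y^{\rm rev})$. Using (4.4) and (4.5), we obtain
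$$(\overline{\Gamma_\lambda},y^{\rm rev})=\overline{\Phi_\lambda(\pi(y))}=q^{-n}\Phi_\lambda(\pi(y^{\rm rev}))=(\Gamma_\lambda,y^{\rm rev}).$$
The form is nondegenerate, so $\overline{\Gamma_\lambda}=\Gamma_\lambda$. ∎

On a symmetric polynomial, $\Phi_\lambda$ extracts the coefficient of $s_\lambda$. So $\Gamma_\lambda$ and $G_\lambda$ have the same coefficients in corank zero. By Lemma 2.1 applied to $\Gamma_\lambda-G_\lambda$, parts (1)–(3) of Theorem 1 reduce to the inequality
$$2\deg_qK_{\lambda,\mathbf c}<N(\mathbf c).\tag{$*$}$$
It is needed for $r=1$ in part (1), and for all $r\ge1$ in parts (2) and (3).

## 5. Corank one

We prove Theorem 1(1) and Corollary 2. Let $r=1$. We may assume $\ell(\mu)\le k$, since otherwise $K_{\lambda,\mathbf c}=0$.

For each $i$, let $y=y^{(i)}$ be obtained from $z$ by replacing $z_i$ with $q^{-1}z_i$. With $\rho=(k-1,\dots,0)$, the definition reads
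$$K_{\lambda,\mathbf c}=q^m\sum_i[z^{\lambda+\rho}]\ V(z)A_i(z)\,z_i^{n-m}\,s_\mu(y)\,A_i(y).$$
Since $V(z)A_i(z)=q^{k-1}V(y)A_i(y)$, the contribution of $i$ is
$$q^{\,n-x_i}\,[y^{\lambda+\rho}]\ y_i^{n-m}\det\big(y_l^{\mu_j+k-j}\big)\prod_{l\ne i}(1-y_l/y_i)^{-2}.$$
The coefficient of $(y_l/y_i)^t$ in $(1-y_l/y_i)^{-2}$ is $(t+1)_+$ for $l>i$ and $(-t-1)_+$ for $l<i$. By homogeneity, the exponent of $y_i$ imposes no further condition. Extracting coefficients row by row gives
$$K_{\lambda,\mathbf c}=\sum_iq^{\,n-x_i}\det C^{(i)}.$$

Suppose $\det C^{(i)}\ne0$. We derive two constraints on $\mu$.

First let $l<i$. If $\xi_l\le x_l$, then the first $l$ rows vanish in all columns $j\ge l$, so the determinant is zero. Hence $\mu_l\ge\lambda_l+2$.

Next let $i\le j\le k-2$, and suppose $\xi_j\le x_{j+2}$. Consider the $k-j+1$ columns $j,\dots,k$. On these columns, the rows above row $i$ vanish, and the rows $i,\dots,j+2$ are affine functions of $\xi$. So these columns have rank at most $2+(k-j-2)=k-j$, a contradiction. Hence $\mu_j\ge\lambda_{j+2}$.

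Adding these constraints gives
$$n-m\le-2(i-1)+\lambda_i+\lambda_{i+1}\le2x_i.$$
Thus $2(n-x_i)\le n+m<N(\mathbf c)$, which is $(*)$. ∎

## 6. Expansion in arbitrary corank

Choose the summand with index $\sigma_s$ in $D^+_{a_s}$ and the summand with index $\sigma'_s$ in $D^-_{b_s}$. The total shift is trivial exactly when the words $\sigma,\sigma'\in\{1,\dots,k\}^r$ have the same content $d=(d_1,\dots,d_k)$. For such a pair, put
$$n_i=\sum_{\sigma_s=i}a_s+\sum_{\sigma'_s=i}b_s\ \ge\ d_i.$$
Let $\operatorname{ht}_{ij}(\sigma,s)$ be the number of $i$'s minus the number of $j$'s among the first $s$ letters of $\sigma$. For $i<j$, define
$$F_{ij}(x)=(1-x)\prod_{s:\,\sigma_s\in\{i,j\}}\frac1{1-q^{\operatorname{ht}_{ij}(\sigma,s-1)}x}\ \prod_{s:\,\sigma'_s\in\{i,j\}}\frac1{1-q^{\operatorname{ht}_{ij}(\sigma',s)}x}.$$
Write $\mathbb 1(\cdot)$ for the indicator of a condition, and set
$$w(\sigma,\mathbf a)=\sum_{t<s,\ \sigma_t\ne\sigma_s}\big(a_s+\mathbb 1(\sigma_t<\sigma_s)\big),\qquad w=w(\sigma,\mathbf a)+w(\sigma',\mathbf b)-\sum_j(j-1)d_j^2.$$
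Then $K_{\lambda,\mathbf c}=\sum_{\sigma,\sigma'}[z^\lambda]\,W_{\sigma,\sigma'}$, where
$$W_{\sigma,\sigma'}=q^w\,z_1^{n_1}\cdots z_k^{n_k}\ s_\mu(q^{r-d_1}z_1,\dots,q^{r-d_k}z_k)\prod_{i<j}(z_j/z_i)^{2d_j}F_{ij}(z_j/z_i).\tag{6.1}$$

To verify (6.1), move all shifts to the right. The factor $A_{\sigma_s}$ is shifted by the first $s-1$ letters of $\sigma$, and $A_{\sigma'_s}$ is shifted by the first $s$ letters of $\sigma'$. The shifts of the monomials, combined with the prefactor of $K_{\lambda,\mathbf c}$, give the terms $a_s$ and $b_s$ in $w$.

For $i<j$ and $x=z_j/z_i$, each letter $j$ contributes a factor
$$(1-q^{-h}x^{-1})^{-1}=-q^hx/(1-q^hx),$$
where $h$ is the corresponding height. There are $2d_j$ such factors. Their exponents $h$ add up to $-d_j^2$ plus the number of pairs, in the two words, in which an $i$ precedes a $j$. This proves (6.1).

For $d\ge1$, let $B(d)$ be the multiset $\{1,1,2,2,\dots,d-1,d-1,d\}$. It has $2d-1$ elements, with sum $d^2$. Put $B(0)=\emptyset$. Repeated elements are treated as distinct indices. The definition of $F_{ij}$ gives the following properties.

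- If $d_j=0<d_i$, then $F_{ij}(x)=\prod_{\beta\in B(d_i)}(1-q^\beta x)^{-1}$.
- If $d_i=d_j=0$, then $F_{ij}(x)=1-x$.
- In all cases $\deg_q[x^u]F_{ij}\le c_{ij}u$, where $c_{ij}=-1$ if $d_i=0<d_j$, and $c_{ij}=d_i$ otherwise.

For the last property, all heights are at most $d_i$. If $d_i=0<d_j$, the only nonnegative height is a single zero, and its factor cancels $1-x$.

Finally, put $\eta=\eta(\sigma,\mathbf a)+\eta(\sigma',\mathbf b)$, where
$$\eta(\sigma,\mathbf a)=\sum_{t<s,\ \sigma_t\ne\sigma_s}\big(\mathbb 1(a_t<a_s)+2\cdot\mathbb 1(\sigma_t<\sigma_s)\big)-\sum_{t<s,\ \sigma_t=\sigma_s}(a_s-a_t-1)_+.$$
For $t<s$ we have $2a_s-(a_s-a_t-1)_+=a_s+a_t+\mathbb 1(a_t<a_s)$, and likewise for $\mathbf b$. Together with $\sum_i n_i=n-m$, this gives
$$2w+2rm-N(\mathbf c)=\eta-r^2-2\sum_j(j-1)d_j^2-\sum_id_in_i.\tag{6.2}$$

**Lemma 6.1.** Suppose that all letters of $\sigma,\sigma'$ are at most $p\le k$, and that $q^e$ occurs in $[z^\lambda]W_{\sigma,\sigma'}$. Put $\mathcal E=2e-N(\mathbf c)$. Then there are nonnegative integers
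$$m_i\ \ (i\le p),\qquad u_{ij}\ \ (i<j\le p),\qquad o_{i,\beta}\ \ (i\le p,\ \beta\in B(d_i))$$
with the following properties, where $o_i=\sum_\beta o_{i,\beta}$.

(a) For every $i$ with $d_i>0$, and for all $i$ if $p=k$,
$$\lambda_i=n_i+m_i+\sum_{l<i}(2d_i+u_{li})-\sum_{i<j\le p}(2d_j+u_{ij})-o_i.$$

(b) We have
$$\mathcal E\le\eta-r^2-2\sum_j(j-1)d_j^2-\sum_id_i(n_i+2m_i)+2\sum_{i<j\le p}c_{ij}u_{ij}+2\sum_{i,\beta}\beta\,o_{i,\beta}.$$

(c) The diagram of $\nu=(\lambda_{p+1},\lambda_{p+2},\dots)$ contains disjoint horizontal strips of sizes $o_{i,\beta}$. In particular, $o_{i,\beta}\le\lambda_{p+1}$.

*Proof.* Let $Y=(z_{p+1},\dots,z_k)$, and expand (6.1) as follows.

- Write the Schur factor as a sum of terms $q^{rm}\prod_{i\le p}(q^{-d_i}z_i)^{m_i}$, each multiplied by a Schur polynomial in $Y$.
- For $i<j\le p$, take the term of degree $u_{ij}$ in $F_{ij}$.
- For $\beta\in B(d_i)$, take the term $h_{o_{i,\beta}}(Y)(q^\beta/z_i)^{o_{i,\beta}}$ in $\prod_{j>p}(1-q^\beta z_j/z_i)^{-1}$.
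- For $i\le p$ with $d_i=0$, expand $\prod_{j>p}(1-z_j/z_i)$ in powers of $z_i$.

Some resulting term contributes to $q^ez^\lambda$. Comparing exponents of $z_i$ gives (a). Comparing exponents of $q$ and using (6.2) gives (b).

The part of this term that depends on $Y$ is
$$f(Y)\prod_{i,\beta}h_{o_{i,\beta}}(Y)\prod_{p<i<j}(1-z_j/z_i),$$
where $f$ is a symmetric polynomial with integer coefficients. Its coefficient of $Y^\nu$ is the coefficient of $s_\nu$ in $f\prod h_{o_{i,\beta}}$. This is nonzero, so Pieri's rule gives (c). ∎

**Lemma 6.2.** If $[z^\lambda]W_{\sigma,\sigma'}\ne0$ and $p$ is the largest letter that occurs, then $\lambda_p\ge p$.

*Proof.* Parts (a) and (c) of Lemma 6.1 give $\lambda_p\ge(2p-1)d_p-(2d_p-1)\lambda_p$. Hence $2\lambda_p\ge2p-1$. ∎

In particular, if $k>\ell(\lambda)$, words containing the letter $k$ do not contribute. For the other words, (6.1) is a power series in $z_k$. Its constant term is the corresponding expression in $k-1$ variables. So $K_{\lambda,\mathbf c}$ does not depend on $k$.

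## 7. The degree bounds

Let $r\ge1$. To prove $(*)$, it suffices to show that $\mathcal E<0$ in Lemma 6.1. Below, (a), (b) and (c) refer to that lemma.

For integers $0\le\theta\le d$, we will use the identity
$$\sum_{\beta\in B(d)}(2\beta-d-\theta)_+=(d-\theta)+2\sum_{j\ge1}(d-\theta-2j)_+=\Big\lceil\frac{(d-\theta)^2}2\Big\rceil.\tag{7.1}$$

### 7.1. Proof of Theorem 1(2)

Assume $\lambda_3\le2$. By Lemma 6.2, only the letters $1$ and $2$ can occur.

**Case 1: only the letter 1 occurs.** Take $p=1$. Here $\eta\le0$ and $n_1+m_1=\lambda_1+o_1$, so
$$\mathcal E\le-r^2-r\lambda_1+\sum_{\beta\in B(r)}(2\beta-r)\,o_{1,\beta}.$$
Give weight $2\beta-r$ to each box of the strip indexed by $\beta$ in (c). A column of $\nu$ meets each strip at most once. By (7.1), its weight is at most $\lceil r^2/2\rceil$.

Every column after the second has a single box, and so has weight at most $r$. There are $\lambda_2\le\lambda_1$ columns, and $r\le\lceil r^2/2\rceil$. Thus
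$$\mathcal E\le-r^2+2\big(\lceil r^2/2\rceil-r\big)\le1-2r<0.$$

In the other two cases, take $p=2$ and write $u=u_{12}$. By (c), all $o_{i,\beta}\le\lambda_3\le2$.

**Case 2: only the letter 2 occurs.** Here $\eta\le0$, $n_2\ge r$ and $c_{12}=-1$. So
$$\mathcal E\le-3r^2-r(n_2+2m_2)-2u+2\sum_\beta\beta\,o_{2,\beta}\le-3r^2-r^2+4r^2=0.$$
Equality would force $n_2=r$, $m_2=u=0$ and all $o_{2,\beta}=2$. The last condition gives $\lambda_3=2$. But then (a) gives $\lambda_2=3r-2(2r-1)=2-r<\lambda_3$, which is impossible. So $\mathcal E<0$.

**Case 3: both letters occur.** By (a),
$$\lambda_1=n_1+m_1-2d_2-u-o_1,\qquad\lambda_2=n_2+m_2+2d_2+u-o_2.\tag{7.2}$$
Since $\lambda_1\ge\lambda_2$, we get
$$2u\le n_1+m_1-n_2-4d_2-o_1+o_2.$$
Substitute this into (b), where $c_{12}=d_1$, and use
$$\sum_\beta(2\beta+d_1)\,o_{2,\beta}\le4d_2^2+2d_1(2d_2-1).$$
The result is
$$\mathcal E\le(\eta-d_1m_1)-rn_2-r^2+2d_2^2-2d_1+\sum_\beta(2\beta-d_1)\,o_{1,\beta}.\tag{7.3}$$

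We now bound $\eta$. Label position $s$ of $\sigma$ by $a_s$, and position $s$ of $\sigma'$ by $b_s-1$. The labels are nonnegative and weakly increase along each word. Over both words, the labels of the letter $i$ add up to $n_i-d_i$.

Let $\zeta$ and $\zeta'$ count the letters $1$ with label $0$ in $\sigma$ and $\sigma'$ respectively. Put
$$\theta=(\zeta+\zeta'-d_1)_+,\qquad\text{so that}\quad 0\le\theta\le\min(\zeta,\zeta')\le d_1.$$

*Pairs of different letters.* Consider a letter $1$ with label $\alpha$ and a letter $2$ with label $\alpha'$ in the same word. This pair contributes $3$ to $\eta$ if $\alpha<\alpha'$, at most $2$ if $\alpha=\alpha'$, and $1$ if $\alpha>\alpha'$. In every case it contributes at most $1+\mathbb 1(\alpha=0)+\alpha'$. So all such pairs together contribute at most
$$2d_1d_2+d_2(\zeta+\zeta')+d_1(n_2-d_2)\le2d_1d_2+d_1n_2+\theta d_2.$$

*Pairs of equal letters.* These contribute nonpositively. Two letters $1$ in the same word, with labels $0$ and $\alpha\ge1$, contribute $-(\alpha-1)$. If $\theta>0$, the sum of $\alpha-1$ over all positively labelled letters $1$ is
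$$(n_1-d_1)-(2d_1-\zeta-\zeta')=n_1-2d_1+\theta.$$
Each word contains at least $\theta$ letters $1$ with label $0$. So pairs of equal letters contribute at most $-\theta(n_1-2d_1+\theta)$. This bound also holds when $\theta=0$.

We have $d_1m_1\ge\theta m_1$, and (7.2) gives $n_1+m_1-d_2\ge o_1$. Combining these with the two bounds above yields
$$\eta-d_1m_1\le2d_1d_2+d_1n_2+\theta(2d_1-\theta)-\theta o_1.$$
Insert this into (7.3), and use $r=d_1+d_2$ and $n_2\ge d_2$. We obtain
$$\mathcal E\le-(d_1-\theta)^2-2d_1+\sum_\beta(2\beta-d_1-\theta)\,o_{1,\beta}.$$
By (7.1) and $o_{1,\beta}\le2$, the last sum is at most $(d_1-\theta)^2+1$. Therefore $\mathcal E\le1-2d_1<0$. ∎

### 7.2. Proof of Theorem 1(3)

Take $p=k$, so that all $o_{i,\beta}$ vanish. Let $g$ be the smallest letter that occurs, and put $S=\sum_{j>g}\lambda_j$. Lemma 6.2 implies $\lambda_g\ge g$. So $\lambda_g>S^2$ by hypothesis.

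For $i\ge g$, add the equations (a) over all indices greater than $i$. Since $n_j\ge d_j$, this gives
$$\sum_{j>i}(3d_j+u_{ij})\le S.$$
Also $\eta\le6\sum_{i<j}d_id_j$. Hence
$$\eta+2\sum_{i<j}d_iu_{ij}\le2rS.$$
Equation (a) for the index $g$ gives
$$d_g(n_g+2m_g)+2(g-1)d_g^2+2\sum_{l<g}u_{lg}\ge\lambda_g.$$
Since $c_{lg}=-1$ for $l<g$, part (b) now yields
$$\mathcal E\le2rS-r^2-\lambda_g\le S^2-\lambda_g<0.\qquad∎$$

## 8. Hooks and sharpness

### 8.1. Proof of Corollary 3

Let $\lambda=(n-j,1^j)$. By Lemma 6.2, only $\sigma=\sigma'=(1,\dots,1)$ contributes, and then $w=0$. By homogeneity we may set $z_1=1$. Let $Y=(z_2,z_3,\dots)$, with $k$ arbitrarily large. By (6.1), $K_{\lambda,\mathbf c}$ is the coefficient of $s_{(1^j)}(Y)$ in
$$s_\mu(1,q^rY)\prod_{y\in Y}\frac{1-y}{(y;q)_r(qy;q)_r}.$$

Consider the specialization $p_i(Y)\mapsto-u^i$. It sends $s_{(1^j)}$ to $(-u)^j$ and kills every Schur function with more than one column. It sends $\prod_y(1-cy)^{-1}$ to $1-cu$. Therefore
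$$K_{\lambda,\mathbf c}=(-1)^j[u^j]\ \frac{(u;q)_r(qu;q)_r}{1-u}\ s_\mu[1-q^ru],\tag{8.1}$$
where $s_\mu[1-t]$ denotes the image of $s_\mu$ under $p_i\mapsto1-t^i$.

Cauchy's identity gives
$$\sum_\mu s_\mu[1-t]\,s_\mu=\Big(\sum_ih_i\Big)\Big(\sum_i(-t)^ie_i\Big).$$
The series $\sum_i(-1)^i\kappa(e_i)$ is the convolution inverse of the constant function $1$ on regular modules. Its value at $R'$ is therefore the Möbius number of the lattice of regular submodules of $R'$.

Put $q_x=q^{\deg x}$. This Möbius number is $\prod_x(-1)^{i_x}q_x^{i_x(i_x-1)/2}$ if $R'=\bigoplus_xR_x^{\oplus i_x}$, and it is zero otherwise. Summing over the regular submodules of $R$ and applying the $q$-binomial theorem gives
$$\sum_\mu s_\mu[1-t]\,\kappa(s_\mu)(R)=\prod_x\sum_i\binom{\ell_x}{i}_{q_x}q_x^{i(i-1)/2}(-t^{\deg x})^i=\prod_x\prod_{s=0}^{\ell_x-1}\big(1-(q^st)^{\deg x}\big).$$
Put $t=q^ru$, and combine this with (8.1), Theorem 1(2) and (2.2). ∎

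### 8.2. Proof of Theorem 1(4)

Take $\lambda=(3,3,3)$, $k=3$ and $\mathbf c=((0,7),\emptyset,(1,1))$. Then $r=2$ and $N(\mathbf c)=28$.

Apply Lemma 6.1(a) with $p=3$. For $i=3$ it gives $3\ge5d_3$, so $d_3=0$. For $i=1$ it gives $n_1\ge3$, so $\sigma_2=1$. The remaining pairs $(\sigma,\sigma')$ are $(11,11)$, $(21,12)$ and $(21,21)$.

The first pair contributes $s_{(3,3)}(q,q,q^2)$, which has degree $9$.

For the other two, put $x=z_2/z_1$. Both have $(n_1,n_2)=(8,1)$, and the coefficient of $z_3^3$ in $F_{13}F_{23}$ is $q^3z_2^{-3}(1+x+x^2+x^3)$. So each contributes
$$q^{w+3}\,[x^3]\ (1+x+x^2+x^3)F_{12}(x),$$
with the following data.

| $(\sigma,\sigma')$ | $w$ | $1/F_{12}(x)$ |
|---|---|---|
| $(21,12)$ | $8$ | $(1-x)(1-qx)(1-q^{-1}x)$ |
| $(21,21)$ | $7$ | $(1-x)(1-q^{-1}x)^2$ |

Hence
$$K_{\lambda,\mathbf c}=s_{(3,3)}(q,q,q^2)+q^{11}h_3(q,1,1,q^{-1})+q^{10}h_3(1,1,q^{-1},q^{-1}).$$
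This polynomial is monic of degree $14$, so $v^{-28}K_{\lambda,\mathbf c}$ has constant term $1$. By (H2), however, $\gamma_{\lambda,\mathbf c}\in v^{-1}\mathbb Z[v^{-1}]$. The two coefficients therefore differ. ∎

## References

[BCP] J. Beck, V. Chari, A. Pressley, *An algebraic characterization of the affine canonical basis*, Duke Math. J. 99 (1999).

[BN] J. Beck, H. Nakajima, *Crystal bases and two-sided cells of quantum affine algebras*, Duke Math. J. 123 (2004).

[CW] S. Cautis, H. Williams, *Cluster theory of the coherent Satake category*, J. Amer. Math. Soc. 32 (2019).

[DK] P. Di Francesco, R. Kedem, *Quantum Q systems: from cluster algebras to quantum current algebras*, Lett. Math. Phys. 107 (2017).

[FF] M. Finkelberg, R. Fujita, *Coherent IC-sheaves on type $A_n$ affine Grassmannians and dual canonical basis of affine type $A_1$*, arXiv:1901.05994.

[GHKK] M. Gross, P. Hacking, S. Keel, M. Kontsevich, *Canonical bases for cluster algebras*, J. Amer. Math. Soc. 31 (2018).

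[GKLO] A. Gerasimov, S. Kharchev, D. Lebedev, S. Oblezin, *On a class of representations of quantum groups*, Contemp. Math. 391 (2005).

[Gr] J. A. Green, *Hall algebras, hereditary algebras and quantum groups*, Invent. Math. 120 (1995).

[L1] G. Lusztig, *Affine quivers and canonical bases*, Publ. Math. IHÉS 76 (1992).

[L2] G. Lusztig, *Introduction to Quantum Groups*, Birkhäuser, 1993.

[L3] G. Lusztig, *Canonical bases and Hall algebras*, in Representation Theories and Algebraic Geometry, Kluwer, 1998.

[LXZ] Z. Lin, J. Xiao, G. Zhang, *Representations of tame quivers and affine canonical bases*, Publ. RIMS 47 (2011); arXiv:0706.1444.

[Mac] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford, 1995.

[McG] K. McGerty, *The Kronecker quiver and bases of quantum affine $\mathfrak{sl}_2$*, Adv. Math. 197 (2005); arXiv:math/0403279.

[McN] P. J. McNamara, *Representations of Khovanov–Lauda–Rouquier algebras III: symmetric affine type*, Math. Z. 287 (2017).

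[SZ] T. Shoji, Z. Zhou, *Monomial bases and canonical bases for quantum affine algebras*, arXiv:2605.14247.

[WX] Y. Wu, J. Xiao, *Geometric realization of affine bases: the Kronecker quiver case*, arXiv:2606.19708.

[XXZ] J. Xiao, H. Xu, M. Zhao, *On bases of quantum affine algebras*, arXiv:2107.08631.
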